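\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\nr}{\mathrm{nr}}

\begin{document}

\title{Ramification and Nilpotent Division Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Elliptic curves, division fields, inertia groups, modular curves}
\subjclass[2020]{Primary: 11G05, Secondary: 11R32, 11S15.}

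\begin{abstract}
Let $E/\Q$ be an elliptic curve. Daniels and Rouse determined when
$\Gal(\Q(E[n])/\Q)$ is nilpotent, by way of a computer-assisted classification
of near coincidences of division fields. We give a shorter proof, based on the
action of inertia, which avoids near coincidences and needs no machine
computation beyond the theorems it quotes. We also correct three details of the
original statement and show that one of its cases never occurs.
\end{abstract}

\maketitle

\section{Introduction}

Gauss was able to analyze the division of the circle because the Galois group of
$\Q(\zeta_n)$ is abelian. When the circle is replaced by an elliptic curve $E/\Q$,
the cyclotomic field is replaced by the division field $\Q(E[n])$, and this good
fortune almost never repeats itself.

\begin{theorem}{\rm\cite[Theorem 1.1]{GL}}
The only $n\ge2$ for which $\Q(E[n])/\Q$ can be abelian are $2,3,4,5,6$ and $8$.
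\end{theorem}

Nilpotent groups include both the abelian groups and the $2$-groups behind ruler
and compass constructions. Call a Galois extension \emph{nilpotent} if its group
is nilpotent. The nilpotent division fields were classified by Daniels and Rouse
\cite[Theorem 1.9]{DR}. One part of their answer depends on the following form of
Serre's uniformity question.

\begin{conjecture}{\rm\cite[Conjecture 1.1.5]{RSZB}}\label{conj}
Let $p>11$ be prime. Every $E/\Q$ whose mod $p$ image lies in the normalizer of a
non-split Cartan subgroup has complex multiplication (CM).
\end{conjecture}

Our purpose is to give a simpler proof of the classification. Recall that Fermat
and Mersenne primes are the odd primes of the form $2^k+1$ and $2^k-1$
respectively, so $3$ is both. Put
\[
\mathcal S=\{5,7,15,21\}\cup\{2^k: k\ge1\}\cup\{3\cdot2^k: k\ge0\}.
\]

\begin{theorem}\label{main}
Let $E/\Q$ be an elliptic curve and let $n\ge2$. If $E$ has CM, let $D$ be the
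discriminant of its endomorphism ring and let $K=\Q(\sqrt D)$.
\begin{enumerate}
\item Assume Conjecture~\ref{conj}. If $E$ has no CM and $\Q(E[n])/\Q$ is
nilpotent, then $n\in\mathcal S$. Unconditionally, every $n\in\mathcal S$ occurs
for infinitely many rational $j$-invariants.
\item If $E$ has no CM and $n\notin\mathcal S$, then $\Q(E[n])/\Q$ is nilpotent
exactly when $n$ is a product of distinct Mersenne primes $p$, for each of which
the mod $p$ image lies in the normalizer of a non-split Cartan subgroup.
\item If $D\in\{-4,-7,-8,-12,-16,-28\}$, then $\Q(E[n])/\Q$ is nilpotent exactly
when the odd part of $n$ is squarefree and each of its prime factors is a Fermat
prime split in $K$ or a Mersenne prime inert in $K$.
\item If $D\in\{-11,-19,-43,-67,-163\}$, then $\Q(E[n])/\Q$ is nilpotent exactly
when $n$ is odd and satisfies the condition in {\rm(3)}.
\item If $D=-27$, then $\Q(E[n])/\Q$ is not nilpotent.
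\item If $D=-3$, write $E$ as $y^2=x^3+d$. Then $\Q(E[n])/\Q$ is nilpotent exactly
in the following cases, where $k\ge1$, $p$ is prime, and congruences are modulo
$(\Q^\times)^3$:
\[
\begin{array}{ll}
n=2^k,\ \ d\equiv1;\qquad & n=p=3\cdot2^k+1,\ \ d\equiv 2p^{(p-1)/3};\\[2pt]
n=3,\ \ d\equiv2; & n=p=3\cdot2^k-1,\ \ d\equiv 2p^{-(p+1)/3}.
\end{array}
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The statement in \cite{DR} needs three corrections, which we have made above.
\begin{enumerate}
\item[(a)] The levels $3\cdot2^k$ with $k\ge2$ are missing from its parts (1) and
(2). The non-CM curve $y^2=x^3+7x^2+14x$ has a rational point of order $2$ and
discriminant $(-28)^3$, so each of its fields $\Q(E[3\cdot2^k])$ has $2$-power degree.
\item[(b)] The levels $2^k$ with $k\ge2$ are missing from its part (6), as
$y^2=x^3+1$ shows.
\item[(c)] The last exponent in (6) appears there as $+(p+1)/3$, which would allow
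$p=5$, $d=50$. For that curve a Frobenius element at $7$ has trace $-4$, and hence
order $6$ in $\PGL_2(\F_5)$. This is incompatible with Lemma~\ref{two}. Our sign
agrees with \cite[Proposition 1.16]{Zyw}.
\end{enumerate}
Our part (2) is also sharper. In \cite{DR} it has a second alternative, in which
$n$ is twice a product of Mersenne primes and the mod $2$ image has order $3$.
Proposition~\ref{cubic} shows that this alternative is empty.
\end{remark}

Daniels and Rouse exclude the level $p^2$ by first classifying the \emph{near
coincidences} $\Q(E[p^2])=\Q(E[p],\zeta_{p^2})$. This takes a case division over
all mod $p$ images, searches in Magma, the $\ell$-adic classification of
\cite{RSZB}, and results on modular curves of levels $25$ and $49$. They also use
the classification of Galois images of CM curves, and the rational points on three
fiber products of genus $2$ and $3$.

None of this is needed here. For an odd prime power $N$, the field $\Q(E[N])$ is
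nilpotent precisely when the mod $N$ image is a $2$-group modulo scalars. We test
this condition on inertia groups. A valuation calculation at $p$ excludes $p^2$ for
every odd $p$, with or without CM. The same calculation at level $p$, together with
inertia at the other primes, gives the CM cases and excludes a mod $2$ image of
order $3$.

For non-CM curves we still rely, as \cite{DR} does, on deep theorems about Cartan
modular curves. These and the other global results we quote are stated in
Section~\ref{sec:mod}. Some input of this kind is unavoidable, since
Theorem~\ref{main} implies that $X_s^+(p)$ has only cuspidal and CM rational points
for every Fermat prime $p\ge17$. We do not reprove the theorem on near coincidences.

The local tools are Serre's \cite{Serre}, and they have been used in related ways
before. Inertia at $p$ bounds the index of a non-split Cartan image in
\cite{Zyw,LFL}, and inertia away from $p$ shows in \cite{FL} that $j(E)$ is nearly
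a cube. Valuations of supersingular torsion points are studied in \cite{LR,Smith},
and Smith's bound handles one case of the near coincidence theorem in \cite{DR}.
Lemma~\ref{two} is a variant of the commutation arguments in \cite{GL} and
\cite[Proposition 5.2]{DR}. Our treatment of integral $j$-invariants follows the
strategy of Lemos \cite{Lem1,Lem2}, with local arguments in place of database checks.

\subsection{Outline of the paper}
Section~\ref{sec:back} collects the results we quote, and Section~\ref{sec:ram}
works out what nilpotency means for inertia groups. Prime, prime-power and
composite levels are treated in Sections~\ref{sec:prime}, \ref{sec:power} and
\ref{sec:comp}. The last of these ends with the proof of Theorem~\ref{main}.

\section{Background}\label{sec:back}

\subsection{Elliptic curves}
General references are \cite{Sil1,Sil2}. Fix a model $y^2=x^3+Ax+B$ of $E/\Q$,
with discriminant $\Delta$ and invariant $j=c_4^3/\Delta=1728+c_6^2/\Delta$. Let
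$G_n\subseteq\GL_2(\Z/n\Z)$ be the image of Galois acting on $E[n]$. Its
determinant is the cyclotomic character $\chi$, which is surjective. We write $c$
for complex conjugation, so $c^2=1$ and $\det c=-1$.

The group $G_n$ embeds in the product of its quotients $G_{p^k}$ over
$p^k\,\|\,n$. It is therefore nilpotent if and only if all of these are.
Nilpotency depends only on the \emph{projective image}, meaning $G_n$ modulo
scalars. It is thus unchanged by quadratic twists, and by isogenies of degree prime
to $n$.

A curve with a rational point of order $2$ has a model $y^2=x^3+ax^2+bx$. For this model,
\begin{equation}\label{X02}
j=(t+16)^3/t\quad\text{and}\quad\Delta=b^3t,\qquad\text{where } t=16(a^2-4b)/b,
\end{equation}
and the $2$-isogenous curve has parameter $2^{12}/t$. If $j\in\Z$, then $t$ is an
integer dividing $2^{12}$, by the rational root test.

\subsubsection{Reduction}
For a prime $\ell$, let $F_\ell$ be the smallest extension of $\Q_\ell^{\nr}$ over
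which $E$ is semistable, and let $e_\ell$ be its degree. We use the following facts
from \cite[\S\S1.12, 5.6]{Serre} and \cite[\S2]{ST}.
\begin{enumerate}
\item[(R1)] If $v_\ell(j)<0$, then $E/\Q_\ell$ is a quadratic twist of a Tate
curve. Thus $e_\ell\le2$, the group $E(\Q_\ell)$ has a point of order $2$, and the
decomposition group acts on $E[n]$ by matrices
$\pm\left(\begin{smallmatrix}\chi&*\\0&1\end{smallmatrix}\right)$.
\item[(R2)] If $v_\ell(j)\ge0$, then $E/F_\ell$ has good reduction, so
$12\mid e_\ell v_\ell(\Delta)$. For $\ell\nmid n$ we have
$\Q_\ell^{\nr}(E[n])\subseteq F_\ell$, with equality if $n\ge3$. For $\ell\ge5$ we
have $e_\ell=12/\gcd(12,v_\ell(\Delta))\in\{1,2,3,4,6\}$. Finally $e_3\mid12$, and
$e_3\le2$ if the reduction is ordinary.
\end{enumerate}

\subsubsection{The formal group}\label{sec:formal}
Let $p$ be an odd prime with $v_p(j)\ge0$, and let $v$ be the valuation on
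$\overline\Q_p$ with $v(p)=1$. Over $F_p$, a substitution $x=u^2X+r$, $y=u^3Y$ with
$v(u)=v(\Delta)/12$ gives a model with good reduction. For $p\ge5$ we take $r=0$.
The function $T=-X/Y$ is a parameter on the formal group, and $X-T^{-2}$ is a power
series in $T$ with integral coefficients. For $P\ne0$ in the kernel of reduction
put $\tau(P)=v(T(P))$. Then
\begin{equation}\label{val}
v(y(P))=\frac{v(\Delta)}4-3\tau(P),\qquad\text{and for }p\ge5,\quad
v\Big(\frac{x(P)}{y(P)}\Big)=\tau(P)-\frac{v(\Delta)}{12}.
\end{equation}
The Newton polygon of $[p](T)$ has one of three shapes \cite[\S\S1.10--1.11]{Serre}.
\begin{enumerate}
\item[(O)] The reduction is ordinary. There are $p-1$ points of order $p$ in the
kernel of reduction, and they have $\tau=1/(p-1)$.
\item[(S1)] The reduction is supersingular, and all points of order $p$ have
$\tau=1/(p^2-1)$.
\item[(S2)] The reduction is supersingular, and the least value of $\tau$ on the
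points of order $p$ is $\mu/(p^2-p)$, where $e_p\mu\in\Z$ and $0<\mu<p/(p+1)$. Here
$\mu$ is the valuation of the coefficient of $T^p$.
\end{enumerate}
In case (S2), \emph{the numerator of $\mu$ is prime to $p$}. Indeed, by (R2),
$e_p\mu$ is a positive integer less than $p$ if $p\ge5$, and $12\mu$ is a positive
integer less than $9$ if $p=3$.

\subsubsection{Complex multiplication}\label{sec:cm}
The thirteen CM orders $\OO$ that occur over $\Q$ are as follows
\cite[Appendix A]{Sil2}.
\[
\begin{array}{c|ccccccc}
D&-3&-4&-7&-8&-12&-16&-28\\ \hline
j&0&12^3&-15^3&20^3&2\cdot30^3&66^3&255^3
\end{array}
\]
\[
\begin{array}{c|cccccc}
D&-11&-19&-27&-43&-67&-163\\ \hline
j&-32^3&-96^3&-3\cdot160^3&-960^3&-5280^3&-640320^3
\end{array}
\]
The module $E[n]$ is free of rank one over $\OO/n\OO$. The group
$\Gal(\overline\Q/K)$ acts on it through $(\OO/n\OO)^\times$, and $c$ acts
semilinearly. For an odd prime $p\nmid D$, the group $(\OO/p\OO)^\times/\F_p^\times$
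is cyclic of order $p-(\frac Dp)$. By Deuring's criterion, $E/F_p$ has ordinary
reduction if and only if $p$ splits in $K$.

\subsection{Modular curves}\label{sec:mod}
For odd $p$, let $C_s^+(p)$ and $C_{ns}^+(p)$ be the normalizers of a split and a
non-split Cartan subgroup, with modular curves $X_s^+(p)$ and $X_{ns}^+(p)$.
Containment in these groups is always meant up to conjugacy. Their indices in
$\GL_2(\F_p)$ are $p(p+1)/2$ and $p(p-1)/2$, and their projective images have
orders $2(p-1)$ and $2(p+1)$. We identify the Cartan subgroup $C_{ns}(p)$ with
$\F_{p^2}^\times$ acting on $\F_{p^2}$. The other elements of $C_{ns}^+(p)$ are the
maps $z\mapsto az^p$, and they have trace $0$. Since $c$ has eigenvalues $1$ and
$-1$, it never lies in $C_{ns}(p)$.

\begin{theorem}{\rm\cite{Mazur,Kenku}}\label{isog}
A cyclic isogeny of elliptic curves over $\Q$ has degree at most $19$, or degree
$21,25,27,37,43,67$ or $163$.
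\end{theorem}

\begin{theorem}\label{cartan}
Let $E/\Q$ be an elliptic curve without CM, and let $p$ be prime.
\begin{enumerate}
\item[(a)] {\rm\cite{BPR,BDMTV}} If $p\ge11$, then $G_p\not\subseteq C_s^+(p)$.
\item[(b)] {\rm\cite[Theorem 1.6]{FL}} If $p>5$, then $G_p$ is not conjugate to the
group generated by the cubes in $C_{ns}(p)$ and the map $z\mapsto z^p$.
\item[(c)] {\rm\cite[Theorem 8.1]{DM}, as stated in \cite[\S1]{Lem1}.} If $p\ge5$,
$G_p\subseteq C_{ns}^+(p)$, and $E$ has a rational point of order $2$, then
$j\in\Z[1/p]$.
\item[(d)] {\rm\cite[\S1]{Lem2}} If $p\ge11$, $G_p\subseteq C_{ns}^+(p)$, and
$G_5\subseteq C_s^+(5)$, then $j\in\Z$.
\end{enumerate}
\end{theorem}

All four parts are also used in \cite{DR}. Part (d) does not cover $p=7$, and we
will prove that case from the following result of Le Hung. It takes the place of
the rank zero quotient used in \cite[Theorem 6.2]{DR}.

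\begin{theorem}{\rm\cite[\S6 and Lemma 6.1]{DNS}}\label{lehung}
The normalization of $X_0(5)\times_{X(1)}X_{ns}^+(7)$ has genus $6$. If $J$ is its
Jacobian and $w$ is the Atkin--Lehner involution at $5$, then $(1-w)J$ has
dimension $4$ and has finitely many rational points.
\end{theorem}

From \cite[Table 1]{Cre} we take the fact that an elliptic curve of conductor
dividing $50$ has at most five rational points. Lastly, $X_s^+(5)$ and
$X_{ns}^+(7)$ are projective lines over $\Q$, with $j$-maps
\begin{align*}
f_5(t)&=\frac{\big((t+5)(t^2-5)(t^2+5t+10)\big)^3}{(t^2+5t+5)^5},\\
f_7(t)&=\frac{\big(4t(t^2+7)(t^2-7t+14)(5t^2-14t-7)\big)^3}{(t^3-7t^2+7t+7)^7};
\end{align*}
see \cite[Theorems 1.4 and 1.5]{Zyw}. For $j\ne0,1728$, we have
$G_5\subseteq C_s^+(5)$ if and only if $j\in f_5(\mathbb P^1(\Q))$, and likewise
for $C_{ns}^+(7)$ and $f_7$.

\section{Ramification in nilpotent division fields}\label{sec:ram}

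We begin by putting nilpotency in a form that can be tested on single elements.

\begin{lemma}\label{two}
Let $N>1$ be a power of an odd prime $p$. Then $G_N$ is nilpotent if and only if
its projective image is a $2$-group. In that case $|G_N|$ and $\varphi(N)$ have the
same odd part.
\end{lemma}

\begin{proof}
A central extension of a $2$-group is nilpotent. Conversely, suppose that
$G_N=S\times U$, with $S$ a $2$-group and $|U|$ odd. Choose a basis in which
$c=\diag(1,-1)$. The centralizer of $c$ is the diagonal group, and it contains $U$.

Suppose that $\diag(a,b)\in U$ with $a\ne b$. Each $h\in S$ commutes with this
matrix, so $h$ is diagonal modulo $p$. The commutator $[h,c]$ is then trivial
modulo $p$, so it has $p$-power order. It also lies in $S$, so it is trivial. Hence
all of $G_N$ is diagonal, and $E[N]=C_1\oplus C_2$ with each $C_i$ cyclic and Galois
stable. The isogeny $E/C_1\to E\to E/C_2$ is cyclic of degree $N^2$, so $N=3$ or
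$5$ by Theorem~\ref{isog}. For these $N$ the diagonal group is a $2$-group, which
contradicts $U\ne1$.

Thus $U$ consists of scalars, and $|U|$ divides $\varphi(N)$. On the other hand
$\varphi(N)$ divides $|G_N|$, because the determinant is surjective.
\end{proof}

In particular, if $G_p$ is nilpotent, then the ratio of the two eigenvalues of any
element of $G_p$ has $2$-power order.

\begin{corollary}\label{sylow}
Let $p$ be an odd prime.
\begin{enumerate}
\item If $G_p$ is nilpotent, then $G_p\subseteq C_s^+(p)$ when $p\equiv1\pmod4$,
and $G_p\subseteq C_{ns}^+(p)$ when $p\equiv3\pmod4$. The converse holds if $p$ is
a Fermat or Mersenne prime.
\item $G_3$ is nilpotent if and only if $\Delta$ is a cube.
\end{enumerate}
\end{corollary}

\begin{proof}
The group named in (1) contains the scalars and has odd index, so Sylow's theorem
in $\PGL_2(\F_p)$ gives the containment. For Fermat and Mersenne primes its
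projective image is a $2$-group. For (2), the order of $G_3$ divides $48$, and it is
prime to $3$ exactly when $\Delta$ is a cube \cite[\S5.3]{Serre}.
\end{proof}

\begin{lemma}\label{away}
Let $p$ be an odd prime with $G_p$ nilpotent, and let $\ell$ be a prime.
\begin{enumerate}
\item If $\ell\ne p$ and $v_\ell(j)\ge0$, then $e_\ell$ is a power of $2$, and so
$3\mid v_\ell(\Delta)$.
\item If $p\equiv3\pmod4$, $p\ge7$ and $v_\ell(j)<0$, then $\ell\equiv\pm1\pmod p$.
In particular $v_p(j)\ge0$ for such $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (R2), the image of inertia at $\ell$ in $G_p$ has order $e_\ell$. It has
determinant $1$, so the only scalars it can contain are $\pm I$. It is therefore a
$2$-group.

(2) By (R1), the values of $\chi$ on the decomposition group have $2$-power order in
$\F_p^\times$, so they are $\pm1$. This forces $\ell\ne p$ and $\ell\equiv\pm1\pmod p$.
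(Compare \cite[Proposition 2.2]{Lem1}.)
\end{proof}

We now turn to inertia at $p$ itself.

\begin{proposition}\label{atp}
Let $p\ge5$ be a prime with $G_p$ nilpotent and $v_p(j)\ge0$. Put $\varepsilon=1$
if $E/F_p$ has ordinary reduction, and $\varepsilon=-1$ otherwise. Then for some
$k\ge1$, one of the following holds:
\begin{enumerate}
\item[(i)] $p-\varepsilon=2^k$ and $v_p(\Delta)\equiv0\pmod3$;
\item[(ii)] $p-\varepsilon=3\cdot2^k$ and
$v_p(\Delta)\equiv2(\varepsilon p-1)/3\not\equiv0\pmod3$.
\end{enumerate}
If $k\ge2$, then the image of inertia at $p$ is generated by one matrix, whose ratio
of eigenvalues has order $2^k$.
\end{proposition}

\begin{proof}
By Lemma~\ref{two} we have $p\nmid|G_p|$. So the image of inertia is tame, hence
cyclic, and valuations on $\Q(E[p])$ have denominators prime to $p$. By
\eqref{val}, this excludes case (S2).

Let $V\subseteq E[p]$ be the subgroup lying in the kernel of reduction. Its nonzero
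points are those with $v(x(P))<v(\Delta)/6$, so $V$ is stable under inertia. They
all have the same value of $\tau$, and $x/y$ has valuation
$\alpha=\tau-v(\Delta)/12$ at each of them.

For $\gamma\in\Q$, choose $z\in\overline\Q_p$ with $v(z)=\gamma$. For $\sigma$ in
the inertia group, let $\theta_\gamma(\sigma)\in\overline\F_p^\times$ be the residue
of $\sigma(z)/z$. This character depends only on $\gamma$, and its order is the
prime-to-$p$ part of the denominator of $\gamma$. Moreover
$\theta_{\gamma+\gamma'}=\theta_\gamma\theta_{\gamma'}$ and $\chi=\theta_{1/(p-1)}$
\cite[\S\S1.7--1.8]{Serre}.

Take $z$ of valuation $\alpha$, and let $\lambda(P)$ be the residue of
$z^{-1}(x/y)(P)$. The formal group law is additive to first order, so
$\lambda\colon V\to\overline\F_p$ is a nonzero homomorphism. Since $x/y$ is defined
over $\Q$, we have $\lambda(\sigma P)=\theta_\alpha(\sigma)\lambda(P)$. Hence
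$\theta_\alpha(\sigma)$ is an eigenvalue of $\sigma$ on $E[p]$. The determinant is
$\chi(\sigma)$, so the ratio of the eigenvalues is $\theta_\beta(\sigma)$, where by
(O) and (S1)
\[
\beta=2\alpha-\frac1{p-1}=\frac1{\varepsilon p-1}-\frac{v(\Delta)}6 .
\]
The denominator of $\beta$ must be a power of $2$. Therefore the odd part of
$p-\varepsilon$ is $1$ or $3$. If it is $1$, then $3\mid v(\Delta)$. If
$\varepsilon p-1=3m$, then $\beta=(2-mv(\Delta))/(6m)$, so $v(\Delta)\equiv2m\pmod3$.
Finally, when $k\ge2$ the denominator of $\beta$ is exactly $2^k$.
\end{proof}

\section{Division fields of prime level}\label{sec:prime}

Since $\GL_2(\F_2)\simeq S_3$, the group $G_2$ is nilpotent in just two situations.
Either $E$ has a rational point of order $2$, or $|G_2|=3$, in which case $\Delta$
is a square.

\subsection{Curves without complex multiplication}

\begin{proposition}\label{noncm}
If $E$ has no CM and $G_p$ is nilpotent for an odd prime $p$, then $p=5$ or $p$ is
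a Mersenne prime.
\end{proposition}

\begin{proof}
If $p\equiv1\pmod4$, then $p=5$ by Corollary~\ref{sylow} and
Theorem~\ref{cartan}(a). So suppose that $p\equiv3\pmod4$ and that $p$ is not a
Mersenne prime. Then $p\ge11$ and $G_p\subseteq C_{ns}^+(p)$. By Lemma~\ref{away}(2)
we may apply Proposition~\ref{atp}. The value $\varepsilon=1$ would give
$p-1\in\{2,6\}$, so $p+1=3\cdot2^k$ with $k\ge2$.

Let $H=G_p\cap C_{ns}(p)$, so that $G_p=H\cup cH$. A generator of inertia at $p$ has
projective order $2^k>2$. It therefore lies in $H$, and it is not a square in the
cyclic group $C_{ns}(p)$. So $H$ has odd index in $C_{ns}(p)$. By Lemma~\ref{two},
that index is the odd part of $p+1$, which is $3$. By Hilbert's Theorem 90, the
involution $c$ is conjugate under $C_{ns}(p)$ to $z\mapsto z^p$. This contradicts
Theorem~\ref{cartan}(b).
\end{proof}

\subsection{Curves with complex multiplication}
The next two propositions can be read off from
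\cite[Propositions 1.14--1.16]{Zyw}, as is done in \cite{DR}. Section~\ref{sec:ram}
gives direct proofs.

\begin{proposition}\label{cm}
Suppose that $E$ has CM and $D\ne-3$.
\begin{enumerate}
\item If $D\in\{-4,-7,-8,-12,-16,-28\}$, then $E$ has a rational point of order $2$.
For the other $D$, the group $G_2$ is not nilpotent.
\item For an odd prime $p$, the group $G_p$ is nilpotent if and only if
$p-(\frac Dp)$ is a power of $2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) For the listed $D$ we have $|(\OO/2\OO)^\times|\le2$, so $G_2$ is a $2$-group.
For the others, $j\le-32^3$. Then $\Delta<0$, so $|G_2|\ne3$. A rational point of
order $2$ would give an integer $t$ in \eqref{X02} with $-16<t<0$, and then
$j\ge-15^3$.

(2) The condition is sufficient by Section~\ref{sec:cm} and Lemma~\ref{two}. For
$p=3$ it fails only when $D=-12$ or $-27$. Then $j$, and hence $\Delta$, is not a
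cube, so $G_3$ is not nilpotent.

Now let $p\ge5$ with $G_p$ nilpotent. The table gives $3\mid v_p(j)$, so we are in
case (i) of Proposition~\ref{atp}. If $p\nmid D$, then $\varepsilon=(\frac Dp)$ and
we are done. If $p\mid D$, then $\varepsilon=-1$, and the table forces $p=7$. Some
element of $G_7$ then has an eigenvalue ratio of order $8$, so it stabilizes no line
in $E[7]$. But the kernel of $\sqrt D$ on $E[7]$ is a Galois stable line, a
contradiction.
\end{proof}

\begin{proposition}\label{j0}
Let $E$ be the curve $E_d\colon y^2=x^3+d$, and let $p$ be prime. Then $G_p$ is
nilpotent if and only if $n=p$ and $d$ satisfy one of the conditions in
Theorem~\ref{main}{\rm(6)}.
\end{proposition}

\begin{proof}
Here $\Delta=-2^43^3d^2<0$. So $G_2$ is nilpotent exactly when $d$ is a cube, and by
Corollary~\ref{sylow}, $G_3$ is nilpotent exactly when $d\equiv2$ modulo cubes.

Let $p\ge5$. Then $\varepsilon=(\frac{-3}p)$, so $3\mid p-\varepsilon$. If $G_p$ is
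nilpotent, then Lemma~\ref{away}(1) and Proposition~\ref{atp} determine every
valuation of $d$ modulo $3$. They give
\begin{equation}\label{class}
p-\varepsilon=3\cdot2^k\qquad\text{and}\qquad
d\equiv2p^{(\varepsilon p-1)/3}\pmod{(\Q^\times)^3}.
\end{equation}

For the converse, let $p-\varepsilon=3\cdot2^k$. It is enough to find one $d$ with
$G_p$ nilpotent. Such a $d$ must lie in the class \eqref{class}, and the rest of that
class gives quadratic twists of $E_d$.

The group $\mu_3\subset\OO^\times$ maps isomorphically onto the Sylow $3$-subgroup
of $(\OO/p\OO)^\times/\F_p^\times$. Projecting the action on $E_d[p]$ to this
subgroup gives a character $\eta_d\colon\Gal(\overline\Q/K)\to\mu_3$, and $G_p$ is
nilpotent when $\eta_d=1$. Suppose that $\eta_1\ne1$. Conjugation by $c$ inverts
$\eta_1$, so $\eta_1$ cuts out an $S_3$-extension of $\Q$ containing
$K=\Q(\zeta_3)$. Such a field has the form $K(m^{1/3})$ with $m\in\Q^\times$. The
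isomorphism $(x,y)\mapsto(m^{2i/3}x,m^iy)$ from $E_1$ to $E_{m^{2i}}$ shows that
$\eta_{m^{2i}}=\eta_1\kappa^i$, where $\kappa$ is a cubic character cutting out the
same field. This product is trivial for $i=1$ or $i=2$.
\end{proof}

\section{Division fields of prime-power level}\label{sec:power}

\subsection{Powers of two}

\begin{proposition}\label{four}
If $E$ has a rational point of order $2$, then $G_{2^k}$ is nilpotent for all $k$.
Otherwise $G_4$ is not nilpotent.
\end{proposition}

\begin{proof}
The kernel of $G_{2^k}\to G_2$ is a $2$-group, which gives the first claim. If there
is no rational point of order $2$, then $G_4$ has an element $g$ of order $3$, and
$g$ permutes the points of order $2$ cyclically. Choose $P\in E(\mathbb R)$ of order
$4$. Then $P$ and $gP$ form a basis of $E[4]$. If $G_4$ were nilpotent, $c$ would
commute with $g$ and so fix both points. This contradicts $\det c=-1$.
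\end{proof}

\subsection{Powers of odd primes}
The following argument replaces the classification of near coincidences.

\begin{proposition}\label{square}
For every $E/\Q$ and every odd prime $p$, the group $G_{p^2}$ is not nilpotent.
\end{proposition}

\begin{proof}
Suppose first that $E/F_p$ has multiplicative or ordinary reduction. Then
$p\nmid e_p$, and $\Gal(\overline\Q_p/F_p)$ acts on $E[p^2]$ by matrices
$\left(\begin{smallmatrix}\chi&*\\0&1\end{smallmatrix}\right)$. One of them has
$\chi=1+p$. Its projective order is divisible by $p$, so $G_{p^2}$ is not nilpotent
by Lemma~\ref{two}.

Now let the reduction be supersingular. By the same lemma, it suffices to show that
$p^2$ divides $|G_{p^2}|$. We will find an element of $\Q(E[p^2])$ whose valuation
has denominator divisible by $p^2$.

Let $P$ be a point of order $p$ with $\tau(P)$ minimal, and let $pQ=P$. Weierstrass
preparation for $[p](T)$ gives
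\[
\tau(P)=\sum_{R\in E[p]}v\big(T(Q)-T(R)\big).
\]
All the terms are positive, and the term $R=0$ is $\tau(Q)$. So
$\tau(Q)<\tau(P)\le\tau(R)$ for all $R\neq0$. Every term therefore equals $\tau(Q)$,
and $\tau(Q)=\tau(P)/p^2$.

In case (S2), the element $y(Q)$ will do, since by \eqref{val}
\[
v(y(Q))=\frac{v(\Delta)}4-\frac{3\mu}{p^3(p-1)}.
\]
In case (S1), every point of order $p^2$ has $\tau=\tau_0:=1/(p^2(p^2-1))$. Let
$Q,Q'$ be a basis of $E[p^2]$. The points $Q\pm Q'$ have order $p^2$, so the formal
group law gives $v(T(Q)\pm T(Q'))=\tau_0$. Hence $T(Q)^{-2}-T(Q')^{-2}$ has
valuation $-2\tau_0$, and so does $X(Q)-X(Q')$. The required element is
$x(Q)-x(Q')$, because
\[
v\big(x(Q)-x(Q')\big)=\frac{v(\Delta)}6-\frac2{p^2(p^2-1)}.\qedhere
\]
\end{proof}

\section{Division fields of composite level}\label{sec:comp}

It remains to decide which primes can occur together for a curve without CM.

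\subsection{Even levels}

\begin{proposition}\label{cubic}
If $E$ has no CM and $G_p$ is nilpotent for an odd prime $p$, then $|G_2|\ne3$.
\end{proposition}

\begin{proof}
Suppose that $L=\Q(E[2])$ is a cyclic cubic field. By (R1), we have $v_\ell(j)\ge0$
at every prime $\ell$ that does not split in $L$. If $\ell$ ramifies in $L$, then
$\ell=3$ or $\ell\equiv1\pmod3$, and $3\mid e_\ell$ by (R2). Lemma~\ref{away}(1)
then gives $\ell=p$. So $L$ is ramified at $p$ and nowhere else.

If $p\ne3$, then $p\equiv1\pmod3$, and $p$ is a Mersenne prime by
Proposition~\ref{noncm}. Also $3\nmid v_p(\Delta)$, because $3\mid e_p$.
Proposition~\ref{atp} gives $p-1=3\cdot2^k$, so $p=7$.

Thus $L$ is the cubic subfield of $\Q(\zeta_9)$ or $\Q(\zeta_7)$, and $2$ is inert in
$L$. Let $r_1,r_2,r_3$ be the roots of $x^3+Ax+B$. The differences $r_1-r_2$,
$r_2-r_3$ and $r_3-r_1$ are conjugate, so they have a common $2$-adic valuation
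$m\in\Z$. Since $\Delta=16\prod_{i<i'}(r_i-r_{i'})^2$, we get $v_2(\Delta)=4+6m$.
This contradicts Lemma~\ref{away}(1) at $\ell=2$.
\end{proof}

\begin{proposition}\label{even}
If $E$ has no CM and has a rational point of order $2$, then $G_p$ is not nilpotent
for any prime $p\ge5$.
\end{proposition}

\begin{proof}
Suppose that $G_p$ is nilpotent. By Proposition~\ref{noncm} there are two cases.

\emph{Case I: $p=5$.} Then $E$ gives a rational point on the normalization $X$ of
$X_0(2)\times_{X(1)}X_s^+(5)$. The curve $X_0(2)$ has index $3$, cusps of widths $1$
and $2$, and one elliptic point, which has order $2$. The curve $X_s^+(5)$ has index
$15$, three cusps of width $5$, and three elliptic points, all of order $2$. So $X$
has index $45$, six cusps and three elliptic points, and its genus is
$1+\frac{45}{12}-\frac34-\frac62=1$.

The split Cartan curve of level $5$ is isomorphic to $X_0(25)$, so $X_0(50)$ covers
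$X$ over $\Q$. Hence $X$ is an elliptic curve of conductor dividing $50$, and
$|X(\Q)|\le5$. There are two rational cusps above the rational cusp of $X_s^+(5)$.
Three more rational points come from $t=-64,8,512$ in \eqref{X02}, because these
curves have $D=-4,-4,-16$ and $5$ splits in $\Q(i)$. No point is left for $E$.

\emph{Case II: $p\ge7$ is a Mersenne prime.} Theorem~\ref{cartan}(c) and
Lemma~\ref{away}(2) give $j\in\Z$, so $t\mid2^{12}$ in \eqref{X02}. As
$\Delta=b^3t$, Lemma~\ref{away}(1) gives $3\mid v_2(t)$. After a $2$-isogeny we may
assume that $t\in\{\pm1,\pm8,\pm64\}$. The values $-1$, $8$ and $\pm64$ give CM
curves. The values $1$ and $-8$ give $j=17^3$ and $j=-64$. So after a quadratic
twist, $E$ is one of
\[
E'\colon y^2+xy=x^3+16x^2+65x\ \ (\Delta=65^3),\qquad
E''\colon y^2=x^3+7x^2+14x\ \ (\Delta=-28^3).
\]

Let $M$ be the quadratic field fixed by $G_p\cap C_{ns}(p)$. It is imaginary, since
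$c\notin C_{ns}(p)$. We are in case (i) of Proposition~\ref{atp} with $k\ge3$, so
inertia at $p$ acts through $C_{ns}(p)$. Hence $M$ can ramify only at primes
dividing $\Delta$. This excludes $E'$, since a quadratic field unramified outside
$5$ and $13$ is real.

For $E''$, the field $M$ is $\Q(\sqrt{-m})$ with $m\in\{1,2,7,14\}$. The prime $5$
is inert for $m=2,7$, and $11$ is inert for $m=1,14$. A Frobenius element at an
inert prime has trace $0$ modulo $p$. But $|E''(\F_5)|=4$ and $|E''(\F_{11})|=16$,
so these traces are $2$ and $-4$, a contradiction.
\end{proof}

\subsection{Levels divisible by five}
We first extend Theorem~\ref{cartan}(d) to $p=7$. The method is Mazur's formal
immersion argument \cite{Mazur}, which is also used for this purpose in
\cite{Lem2,DR}. Here Riemann--Roch supplies the required differential.

\begin{lemma}\label{35}
If $G_5$ and $G_7$ are nilpotent, then $j\in\Z$.
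\end{lemma}

\begin{proof}
Let $X$ be the curve in Theorem~\ref{lehung}. By Corollary~\ref{sylow}, $E$ gives a
rational point on $X_{ns}^+(7)$, and Galois preserves a pair of distinct lines
$C_1,C_2\subset E[5]$. These give points $x_1,x_2$ of $X$ such that the divisor
$x_1+x_2$ is rational.

Suppose that $v_\ell(j)<0$. Then $\ell\ge13$ by Lemma~\ref{away}(2). Let $R$ be the
completed ring of integers of $\Q_\ell^{\nr}$. The curve $X$ is smooth over $R$, and
$z=q^{1/h}$ is a formal parameter along a cusp of width $h$ \cite[Chapter 10]{KM}.
Above each cusp of $X_{ns}^+(7)$ there are two cusps of $X$. One has width $7$ and
corresponds to the subgroup $\mu_5$ of the Tate curve. The other has width $35$.

Each $x_i$ has the same reduction as some cusp $c_i$; let $z_i$ be its parameter
there. We may assume that $C_1\ne\mu_5$, so that $z_1^{35}$ is the Tate parameter
$q$ of $E$. Since $5\nmid|G_5|$ and $7\nmid|G_7|$, we have $35\mid v_\ell(q)$, and
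so $z_1\in\ell R$. If $C_2=\mu_5$, then $v_\ell(z_2)=5v_\ell(z_1)$. Otherwise
$c_2=c_1$ and $z_2=\zeta z_1$ with $\zeta^5=1$.

We claim that some $\omega\in H^0(X_R,\Omega^1)$ with $w^*\omega=-\omega$ is nonzero
at $c_1$ modulo $\ell$. The $+1$ and $-1$ eigenspaces of $w$ have ranks $2$ and $4$,
and they commute with reduction because $\ell$ is odd. So on the special fiber,
$\pi\colon X\to X/w$ is a double cover of a curve of genus $2$. For such a cover,
$\Omega^1_X=\pi^*\mathcal L$, where the sections of $\mathcal L$ pull back to the
anti-invariant differentials. Here $\deg\mathcal L=5$, so $\mathcal L$ has no base
points by Riemann--Roch. This proves the claim.

The class $\xi$ of $(1-w)(x_1+x_2)$ is rational, and $2\xi=(1-w)\xi$. So $\xi$ is
torsion by Theorem~\ref{lehung}. The class of $(1-w)(c_1+c_2)$ is torsion by the
Manin--Drinfeld theorem. The $\ell$-adic logarithm on $J$ attached to $\omega$
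vanishes on torsion and changes sign under $w$. Therefore
\[
\int_{c_1}^{x_1}\omega+\int_{c_2}^{x_2}\omega=0 .
\]
Each integral has the form $\sum_{m\ge1}a_{i,m}z_i^m/m$ with $a_{i,m}\in R$, and
$a_{1,1}$ is a unit. Modulo $\ell z_1$, the left side is therefore $a_{1,1}z_1$ or
$a_{1,1}(1+\zeta)z_1$. Neither is zero, since $1+\zeta$ is a unit. This
contradiction proves the lemma.
\end{proof}

\begin{proposition}\label{five}
If $E$ has no CM and $p\ge7$ is a Mersenne prime, then $G_{5p}$ is not nilpotent.
\end{proposition}

\begin{proof}
Suppose that it is. Then $j\in\Z$ by Theorem~\ref{cartan}(d) and Lemma~\ref{35}, and
$j=f_5(t)$ for some $t\in\Q$. This equation is monic in $t$, so $t\in\Z$. Every
prime factor of $m=t^2+5t+5$ must divide $t+5$, $t^2-5$ or $t^2+5t+10$, and in each
case it equals $5$. Since $4m=(2t+5)^2-5$, we have $25\nmid m$. So $m\mid5$, and
$-5\le t\le0$. For $t=-5,\dots,0$, the values of $j$ are
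\[
0,\quad 66^3,\quad -32^3,\quad 12^3,\quad -96^3,\quad -2^3\cdot5^4.
\]
The first five have CM. The last has $3\nmid v_5(\Delta)$, which contradicts
Lemma~\ref{away}(1) for $G_p$ at $\ell=5$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Write $n=2^am$ with $m$ odd. By Propositions~\ref{four} and \ref{square}, $G_n$ is
nilpotent if and only if $m$ is squarefree, $G_p$ is nilpotent for every prime
$p\mid n$, and, when $a\ge2$, the curve $E$ has a rational point of order $2$.

Parts (3) and (4) now follow from Proposition~\ref{cm}. So does (5), because
$p-(\frac{-27}p)$ is divisible by $3$ for every odd prime $p$. Part (6) follows from
Proposition~\ref{j0}, because distinct primes require distinct classes of $d$ modulo
cubes.

Suppose next that $E$ has no CM and that $G_n$ is nilpotent. If $n$ is even, then
$m\mid3$ by Propositions~\ref{cubic} and \ref{even}. If $n$ is odd and divisible by
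$5$, then $n\mid15$ by Propositions~\ref{noncm} and \ref{five}. In both cases
$n\in\mathcal S$. In the remaining case, Proposition~\ref{noncm} shows that $n$ is a
product of distinct Mersenne primes. For a Mersenne prime $p$, the group $G_p$ is
nilpotent if and only if $G_p\subseteq C_{ns}^+(p)$, by Corollary~\ref{sylow}. This
proves (2). Under Conjecture~\ref{conj}, only the Mersenne primes $3$ and $7$ can
occur, which gives the first assertion of (1).

Finally, every element of $\mathcal S$ divides $15$, $21$ or some $3\cdot2^k$. So it
suffices to find infinitely many $j$ at each of these levels. For $3\cdot2^k$, let
$t$ run through the nonzero cubes in \eqref{X02}, so that $\Delta$ is a cube. For
$15$ and $21$, Corollary~\ref{sylow} shows that it is enough to make $f_5(t)$ or
$f_7(t)$ a cube infinitely often. We therefore need infinitely many rational points
on each of the curves
\[
s^3=t^2+5t+5\qquad\text{and}\qquad s^3=t^3-7t^2+7t+7.
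\]
They have rational points with
\[
t=\infty,-1,-2,-3,-4,-\tfrac{11}8,-\tfrac{29}8\qquad\text{and}\qquad
t=\infty,-1,1,2,3,5,\tfrac{11}2,
\]
respectively. Both are elliptic curves with $j$-invariant $0$, because the
automorphism $s\mapsto\zeta_3s$ has fixed points. Such a curve has at most six
rational torsion points \cite[Exercise 10.19]{Sil1}. We have listed seven points on
each, so both have positive rank. \qed

\begin{thebibliography}{99}

\bibitem{BDMTV} J. Balakrishnan, N. Dogra, J. S. M\"uller, J. Tuitman and J. Vonk,
\emph{Explicit Chabauty--Kim for the split Cartan modular curve of level 13},
Ann. of Math. \textbf{189} (2019), 885--944.

\bibitem{BPR} Yu. Bilu, P. Parent and M. Rebolledo, \emph{Rational points on
$X_0^+(p^r)$}, Ann. Inst. Fourier \textbf{63} (2013), 957--984.

\bibitem{Cre} J. E. Cremona, \emph{Algorithms for modular elliptic curves}, 2nd ed.,
Cambridge University Press, 1997.

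\bibitem{DR} H. B. Daniels and J. Rouse, \emph{Near coincidences and nilpotent
division fields}, Pacific J. Math. \textbf{342} (2026), 79--113. Statements and
numbering are quoted from arXiv:2409.00881.

\bibitem{DM} H. Darmon and L. Merel, \emph{Winding quotients and some variants of
Fermat's Last Theorem}, J. Reine Angew. Math. \textbf{490} (1997), 81--100.

\bibitem{DNS} M. Derickx, F. Najman and S. Siksek, \emph{Elliptic curves over totally
real cubic fields are modular}, Algebra Number Theory \textbf{14} (2020), 1791--1800;
arXiv:1901.03436.

\bibitem{FL} L. Furio and D. Lombardo, \emph{Serre's uniformity question and proper
subgroups of $C_{ns}^+(p)$}, arXiv:2305.17780.

\bibitem{GL} E. Gonz\'alez-Jim\'enez and \'A. Lozano-Robledo, \emph{Elliptic curves
with abelian division fields}, Math. Z. \textbf{283} (2016), 835--859.

\bibitem{KM} N. M. Katz and B. Mazur, \emph{Arithmetic moduli of elliptic curves},
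Princeton University Press, 1985.

\bibitem{Kenku} M. A. Kenku, \emph{On the number of $\Q$-isomorphism classes of
elliptic curves in each $\Q$-isogeny class}, J. Number Theory \textbf{15} (1982),
199--202.

\bibitem{LFL} S. Le Fourn and P. Lemos, \emph{Residual Galois representations of
elliptic curves with image contained in the normaliser of a nonsplit Cartan},
Algebra Number Theory \textbf{15} (2021), 747--771.

\bibitem{Lem1} P. Lemos, \emph{Serre's uniformity conjecture for elliptic curves with
rational cyclic isogenies}, Trans. Amer. Math. Soc. \textbf{371} (2019), 137--146.

\bibitem{Lem2} P. Lemos, \emph{Some cases of Serre's uniformity problem}, Math. Z.
\textbf{292} (2019), 739--762.

\bibitem{LR} \'A. Lozano-Robledo, \emph{Ramification in the division fields of
elliptic curves with potential supersingular reduction}, Res. Number Theory
\textbf{2} (2016).

\bibitem{Mazur} B. Mazur, \emph{Rational isogenies of prime degree}, Invent. Math.
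\textbf{44} (1978), 129--162.

\bibitem{RSZB} J. Rouse, A. V. Sutherland and D. Zureick-Brown, \emph{$\ell$-adic
images of Galois for elliptic curves over $\Q$}, Forum Math. Sigma \textbf{10}
(2022), e62.

\bibitem{Serre} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre
fini des courbes elliptiques}, Invent. Math. \textbf{15} (1972), 259--331.

\bibitem{ST} J.-P. Serre and J. Tate, \emph{Good reduction of abelian varieties},
Ann. of Math. \textbf{88} (1968), 492--517.

\bibitem{Sil1} J. H. Silverman, \emph{The arithmetic of elliptic curves}, 2nd ed.,
Springer, 2009.

\bibitem{Sil2} J. H. Silverman, \emph{Advanced topics in the arithmetic of elliptic
curves}, Springer, 1994.

\bibitem{Smith} H. Smith, \emph{Ramification in division fields and sporadic points
on modular curves}, Res. Number Theory \textbf{9} (2023).

\bibitem{Zyw} D. Zywina, \emph{On the possible images of the mod $\ell$
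representations associated to elliptic curves over $\Q$}, arXiv:1508.07660.

\end{thebibliography}

\end{document}
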